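\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Onset of Chaos in Wall Following Robots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove that a simple wall following robot is chaotic once its sensor covers more than a half plane.
The robot is the one simulated by Mesburger and Hubler and by Bullen and Ranjan.
It moves at unit speed and steers by the distance to the nearest wall point within an angle $\Phi$ of its heading.

For every $\Phi>\pi/2$ the motion has positive topological entropy along every periodic polygonal wall that is not flat, of any amplitude, apart from finitely many values of one length parameter.
The same holds for the sawtooth, triangle, square and sine waves at Bullen and Ranjan's parameter values.
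The number of loops $N_i$ that the robot makes in the $i$th period of the wall can follow any sequence of large integers with $|N_{i+1}-N_i|\le C_1N_i^{1/6}$, and the exponent $1/6$ is sharp for these paths.
The angle $\pi/2$ is also sharp: for each smaller angle, all sufficiently shallow triangle waves give zero entropy.
\end{abstract}

\section{Introduction}

In this paper we ask how wide a robot's field of view must be for a periodic wall to force chaos.
The model comes from ``Chaos in Wall Following Robots'' by Steve Mesburger and Alfred Hubler \cite{MH}, which, as reported in \cite{BR}, found period doubling along a sine wave.
In ``Chaotic Transitions in Wall Following Robots'', Harry Bullen and Priya Ranjan simulated sawtooth, triangle and square waves \cite{BR}.
They saw irregular motion subside near $\Phi=\pi/2$ and a transition to chaos at wider angles.
They also saw a path that loops backwards along the wall, and they suggested that corners may be a cause of chaos.
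These findings are numerical.
Chaos has been measured in real robots \cite{NW}, and related Braitenberg vehicles have been analyzed \cite{Rano}, but we know of no proof of chaos for this model with any wall or any $\Phi$.

We give a proof for all $\Phi>\pi/2$ and a class of walls that includes all four waves (Theorem~\ref{wide} and Corollary~\ref{walls}).
We also show that no smaller angle can replace $\pi/2$ (Theorem~\ref{narrow}).
The chaotic paths are backward looping ones.
They have a nearly conserved quantity, which jumps each time the robot senses two parts of the wall in one loop.
The idea that a singularity can destabilize a nearly integrable motion is known from Hubacher's work on billiards \cite{Hub} and from De Simoi and Dolgopyat's work on Fermi--Ulam models \cite{DD}.

\section{Model}

The robot has position $p=(x,y)$ and heading $\theta$.
Let $e(\theta)=(\cos\theta,\sin\theta)$ point ahead and $n(\theta)=(\sin\theta,-\cos\theta)$ point to its right. The motion is
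\begin{equation}\label{model}
\dot p=e(\theta),\qquad \dot\theta=f(d).
\end{equation}
The sensor value $d$ is the distance to the nearest wall point within angle $\Phi\in(0,\pi]$ of the heading, or the range $R$ if no such point is closer than $R$.
The steering law $f$ is any $C^\infty$ function on $[0,R]$ with $f'>0$ and $f(r)=0$ for some $0<r<R$.
Bullen and Ranjan describe their law in words. We read it as $f(d)=\alpha(d-r)$, with their values $\alpha=1$, $r=3$, $R=4$.

The wall is invariant under translation by $(\lambda,0)$, and the robot is below it.
It is either the graph of a $C^\infty$ function or a \emph{polygon}.
By a polygon we mean a simple polygonal line, with finitely many vertices per period, along which $x$ never decreases. Vertical edges are allowed.
We call the robot \emph{chaotic} if, with $x$ taken modulo $\lambda$, there is a compact invariant set of paths below the wall on which \eqref{model} defines a flow of positive topological entropy.

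A robot that sees nothing drives counterclockwise on a circle of radius $\rho=1/f(R)$. Put
\[
c=p-\rho\,n(\theta),\qquad L=R+\rho .
\]
The \emph{center} $c$ is the analogue of the guiding center of a charged particle. For the values above, $L=5$.

Let $D$ denote distance to the wall.
The \emph{track} $\Gamma$ is the set of points below the wall with $D=L$.
A disc of radius $L$ centered on the track touches the wall at its \emph{contacts}.
We call $L$ \emph{regular} if the following hold for every such disc.
\begin{itemize}
\item There are at most two contacts.
\item If there are two, they are not antipodal, and neither is a vertex at which an edge is tangent to the disc.
\item If the wall is smooth, its curvature $\kappa$ toward the disc is less than $1/L$ at each contact.
\end{itemize}
A center with two contacts is a \emph{pocket}. It is a corner of the track.
A center whose contact is a vertex with a tangent edge is a \emph{joint}. There a segment of the track meets a circular arc tangentially.

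The part of $\{D>L\}$ below the wall is closed under downward translation, so its boundary is connected.
For regular $L$ the track is therefore one periodic curve.
Each period consists of finitely many smooth arcs, called \emph{sides}, separated by pockets and joints.
A wall is \emph{admissible} if $L$ is regular and there is at least one pocket.

\begin{lemma}\label{generic}
A polygon that is not flat is admissible for all but finitely many $L$.
\end{lemma}

\begin{proof}
A contact lies within horizontal distance $\lambda/2$ of the center, since otherwise one of its translates would be closer.
So, up to translation, only finitely many combinations of vertices and edges occur.

Antipodal contacts require $2L$ to be the distance between two of these vertices or edge lines.
Three contacts, in distinct unit directions $n_1,n_2,n_3$, give three equations $D_i(c)=L$, where $D_i$ is the distance to a point or a line.
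Their gradients $(-n_i,-1)$ in $(c,L)$ are independent, because three points of a circle are not collinear.
Such solutions are isolated points of a semialgebraic set, so there are finitely many.
Finally, the discs tangent to a given edge at a given endpoint, on a given side, are nested.
At most one of them has a second contact and no wall point in its interior.
Hence all but finitely many $L$ are regular.

If there is no pocket, the track is a $C^1$ periodic curve of segments and arcs that all bend toward the wall.
Its total turning per period is zero, so it is a line, and the wall is flat.
\end{proof}

\section{Procedures}

In this section $\Phi>\pi/2$ and the wall is admissible.
We follow centers in the \emph{fringe} $L-\delta_0<D(c)<L$ below the wall, where $\delta_0$ is small.
There the robot drives in near circles and glimpses the wall once or twice per loop.

We write $x_+=\max(x,0)$, $x_-=\max(-x,0)$ and $\nabla^\perp u=(-u_y,u_x)$, and use $\times$ for the planar cross product.
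The symbol $\asymp$ means equality up to bounded positive factors, and $C^{1,1}$ means having a Lipschitz derivative.
Constants may depend on the wall and on $f$.

\subsection{Calculation of the Loop Map}

Suppose $D(c)\ge L-\delta$ and $D(p)<R$.
Let $z$ be a wall point nearest to $p$, and let $\beta$ be the angle between $z-p$ and $n(\theta)$.
Then $R-\delta\le|z-p|<R$, so
\[
(L-\delta)^2\le |z-c|^2\le L^2-2\rho(R-\delta)(1-\cos\beta).
\]
Thus $\beta=O(\sqrt\delta)$, and $z$ is in view when $\delta$ is small.
This is the only use of $\Phi>\pi/2$.
It gives $d=\min(D(p),R)$ near the fringe, so the equations are Lipschitz there and $\dot\theta>0$.
With $\theta$ as the time variable,
\begin{equation}\label{center}
\frac{dc}{d\theta}=G\Big(\big(R-D(c+\rho n(\theta))\big)_+\Big)\,e(\theta),\qquad
G(q)=\frac1{f(R-q)}-\rho .
\end{equation}
Here $G(0)=0$ and $G'(0)>0$.
The \emph{loop map} $T$ sends the center at $\theta=0$ to the center at $\theta=2\pi$.
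A \emph{fringe path} is one whose centers $c_j=T^jc_0$ lie in the fringe for all $j\in\mathbb Z$.

For $c_*\in\Gamma$ we have $D(c_*+\rho n(\theta))\ge R$, with equality only when $c_*+Ln(\theta)$ is a contact.
Such headings lie in $[\pi/2,3\pi/2]$, because lowering the disc keeps it below the wall.
So near $c_*$ the center moves only in a short window of headings around each contact.
The map across one window is a \emph{kick} $K$.
Near a pocket $T=K_2\circ K_1$, and elsewhere $T$ is a single kick.

Kicks preserve area.
Indeed, with $B=f(\min(D,R))$, the equation $dp/d\theta=e(\theta)/B(p)$ preserves the measure $B\,dx\,dy$, and $B=1/\rho$ at both ends of the window.

To define the \emph{action} $I(z)$ of a kick, join a point that lies outside the track, and so receives no kick, to $z$ by a curve.
Continue along the chord from $z$ to $Kz$, and return along the image of the curve.
Let $I(z)$ be the signed area enclosed.
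By area preservation it does not depend on the curve.
In any chart of Jacobian one, with chords straight in that chart and $\Delta=Kz-z$, differentiating $\frac12\oint z\times dz$ gives
\begin{equation}\label{action}
dI=d\big(z+\tfrac12\Delta\big)\times\Delta .
\end{equation}
This is Poincar\'e's midpoint generating function \cite{HLW}.
A fixed smooth change of such a chart bends the chord by bounded curvature, so it changes $I$ by $O(|\Delta|^3)$.

\subsection{Calculation Along a Side}

A side lies in a level set $\{D_1=L\}$, where $D_1$ is the smooth distance to a line, a vertex or an arc of the wall.
It extends slightly past its ends.
Let $K$ be the kick computed with $D_1$ in place of $D$.
The power $3/2$ below is the usual one for grazing in piecewise smooth flows \cite{BBC}. What we need is the size of the errors.

\begin{lemma}\label{side}
Near the side there is a function $u$, equal to $L-D_1$ times a smooth positive function, such that $K$ is the identity for $u\le0$, and for small $u>0$
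\begin{gather*}
Kc=c+u^{3/2}\nabla^\perp u+O(u^3),\qquad u(Kc)=u(c)+O(u^4),\\
I=\tfrac25u^{5/2}+O(u^4).
\end{gather*}
\end{lemma}

\begin{proof}
Let $s$ be arclength on the side, $\theta_0(s)$ the contact heading, and $e_0,n_0$ the corresponding vectors, with $\Gamma'(s)=e_0$.
Write the initial center as $c=\Gamma(s)+\mu^2n_0$.
The function $R-D_1(c+\rho n(\theta))$ has maximum $\mu^2$ at $\theta_0$.
At $\mu=0$ its second derivative there is $-2b$, where
\[
2b=\rho\,\frac{1-L\kappa}{1-R\kappa}>0\quad\text{for an arc or line},\qquad 2b=\frac{\rho L}R\quad\text{for a vertex}.
\]
Put $\theta=\theta_0+\mu\tau$ and write the moving center as $c+\mu^3\xi$. Then
\[
q:=\mu^{-2}(R-D_1(p))=1-b\tau^2+\mu\,(b_3(s)\tau^3+n_0\cdot\xi)+O(\mu^2)
\]
is smooth in $(s,\mu,\tau,\xi)$, including at $\mu=0$. While $q>0$,
\[
d\xi/d\tau=\mu^{-2}G(\mu^2q)\,e(\theta)=G'(0)\,q\,(e_0-\mu\tau n_0)+O(\mu^2).
\]
The kick begins and ends at simple zeros of $q$, so the final value of $\xi$ is smooth in $(s,\mu)$.
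Since $n_0\cdot\xi=O(\mu)$, the terms of first order in $\mu$ are odd in $\tau$ and integrate to zero.
The shift of the endpoints contributes $O(\mu^2)$. Hence
\[
Kc-c=a_0(s)\mu^3e_0+O(\mu^5),\qquad a_0=\frac{4G'(0)}{3\sqrt b}.
\]

The chart $(w,s)$ with $w=\mu^2+\frac12\theta_0'(s)\mu^4$ has Jacobian one. In it
\[
\Delta s=a_0(s)w^{3/2}+a_1(s)w^{5/2}+O(w^3),\qquad \Delta w=O(w^{5/2}),
\]
and both are smooth functions of $(s,\sqrt w)$. By \eqref{action},
\[
I_w=\Delta s+O(w^3),\qquad I_s=-\Delta w+O(w^4).
\]
Define $u=w\,(a_0+\frac57a_1w)^{2/5}$.
Integrating the first relation shows that $I-\frac25u^{5/2}$ is $w^4$ times a smooth function of $(s,\sqrt w)$. Therefore
\[
\Delta s=u^{3/2}u_w+O(w^3),\qquad \Delta w=-u^{3/2}u_s+O(w^4).
\]
Because $u_s$ and $u_{ss}$ are $O(w)$, Taylor's formula gives $\Delta u=O(w^4)$.
Returning to Cartesian coordinates changes the displacement by $O(w^3)$ and the action by $O(w^{9/2})$.
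\end{proof}

A center with $u\approx\eta^2$ thus drifts backwards along the track, keeping the wall on its right, by a distance $\asymp\eta^3$ per loop.
It crosses a side in $O(\eta^{-3})$ loops, and $u$ changes in total by a factor $1+O(\eta^3)$.

\subsection{Calculation at a Joint}

Move the vertex to the origin and rotate so that the tangent edge is horizontal with the robot below it.
Locally $D=(y^2+x_\pm^2)^{1/2}$ for one choice of sign.
Write $c=(\eta X,-L+\eta^2Y)$.

\begin{lemma}\label{joint}
There are constants $M$ and $\Theta$ with the following property.
An orbit that reaches $X=M$ with $u=\eta^2(1+O(\eta^3))$ reaches $X=-M$ after $\Theta\eta^{-2}+O(1)$ loops.
There the function $u$ of the next side is again $\eta^2(1+O(\eta^3))$.
Just before and after this passage, $T$ is the kick of a single side.
\end{lemma}

\begin{proof}
Put $\theta=\pi+\eta\tau$ and $q=\eta^{-2}(R-D(p))$.
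On bounded sets $q$ is bounded in $C^{1,1}$, and it is within $O(\eta^2)$ in $C^1$ of
\[
q_0=Y-\frac{\rho\tau^2}2-\frac{(X-\rho\tau)_\pm^2}{2R}.
\]
We have $\rho\le-\partial_\tau^2q_0\le\rho L/R$, and $\max_\tau q_0=Y-X_\pm^2/(2L)=:Q$.
Equation \eqref{center} becomes
\[
\frac{d(X,Y)}{d\tau}=-G(\eta^2q_+)\Big(\cos\eta\tau,\ \frac{\sin\eta\tau}\eta\Big).
\]
So for $z=(X,Y)$ we have $Tz=z+\eta^2\Xi(z)$, where $\Xi$ is uniformly Lipschitz and
\[
\Xi=\Xi_0+O(\eta^2),\qquad \Xi_0=-G'(0)\int(q_0)_+\,(1,\tau)\,d\tau .
\]
On compact subsets of $\{Q>0\}$ the first component of $\Xi$ is negative and bounded away from zero.
On these sets $\Xi$ is also bounded in $C^{1,1}$.
To see this, write the moving center as $z+\eta^2\xi$.
Then $\xi$ solves a uniformly $C^{1,1}$ equation between two uniformly simple zeros of $q$.

By \eqref{action}, the scaled action $\hat I=\eta^{-5}I$ satisfies $d\hat I=d(z+\frac12\eta^2\Xi)\times\Xi$.
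Integrating in $Y$ gives
\[
\hat I=\tfrac12G'(0)\int(q_0)_+^2\,d\tau+O(\eta^2).
\]
The main term is $\asymp Q^{5/2}$, with constants independent of $X$.
Integrating instead along the chord from $z$ to $Tz$, and writing $\Xi'$ for the Jacobian, gives
\[
\hat I(Tz)-\hat I(z)=\eta^4\,\big(\Xi\times\Xi'\Xi\big)\int_0^1(t-\tfrac12)\,dt+O(\eta^6)=O(\eta^6).
\]
It follows by induction on the loops that, for small $\eta$, $Q$ stays between two positive constants independent of $M$.
The passage then takes $O(\eta^{-2})$ loops and changes $\hat I$ by $O(\eta^4)$.

Choose $M$ so large that, for such $Q$ and $|X|\ge M-1$, the sign of $X-\rho\tau$ is that of $X$ throughout the kick, with a fixed margin.
There $T$ is the kick of a single side, as it is along the normal segment down to the track.
So $I$ is the action of that side, and Lemma~\ref{side} gives $I=\frac25u^{5/2}(1+O(\eta^3))$ at both ends.
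This proves the claim about $u$.

Finally, the orbit starts within $O(\eta^2)$ of a point on $X=M$ that does not depend on $\eta$.
It is an Euler scheme for the Lipschitz field $\Xi_0$, with step $\eta^2$ and local error $O(\eta^4)$.
By Gronwall's inequality it stays within $O(\eta^2)$ of one solution of $\dot z=\Xi_0$.
Let $\Theta$ be the time that solution takes to reach $X=-M$.
\end{proof}

\subsection{Calculation at a Pocket}

Put $a(x)=x_+^{3/2}$ and $A(x)=\frac25x_+^{5/2}$. Let
\[
E(x,y)=A(y)-A(x)-\frac{y-x}2\big(a(x)+a(y)\big)+\frac{(y-x)^2}{12}\big(a'(y)-a'(x)\big)
\]
be the error of the corrected trapezoid rule.
It is continuous, antisymmetric and homogeneous of degree $5/2$.
It vanishes for $x,y\le0$, and for $x,y>0$
\begin{equation}\label{trap}
|E(x,y)|\le C|y-x|^5\min(x,y)^{-5/2}.
\end{equation}
So we may define continuous functions of period one by
\[
Z(t)=\sum_{j\in\mathbb Z}E(j-t,\,j+1-t),\qquad \Omega_\gamma(t)=Z(t)-Z(-t-\gamma).
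\]

\begin{lemma}\label{signs}
There are $\omega_0>0$ and $0<\sigma<\frac12$ such that, for every $\gamma$, the function $\Omega_\gamma$ takes a value above $\omega_0$ and a value below $-\omega_0$ on $[\sigma,1-\sigma]$.
\end{lemma}

\begin{proof}
The tail of the series can be differentiated term by term, since derivatives improve the decay in \eqref{trap}.
So $Z$ is smooth away from the integers.
Adding the terms $j=-1$ and $j=0$ shows that $Z(t)+(-t)_+^{3/2}$ is smooth near $0$.
Thus $Z''(t)$ is unbounded as $t\uparrow0$.
The second derivative of $Z(-t-\gamma)$ blows up only on the right of a point, so it stays bounded as $t\uparrow0$.
Hence $\Omega_\gamma$ is not identically zero.
It has mean zero, so it takes both signs.
Compactness in $\gamma$ modulo one and uniform continuity give $\omega_0$ and $\sigma$.
\end{proof}

At a pocket let $u$ and $v$ be the functions of Lemma~\ref{side} for the incoming and outgoing sides.
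Their contact headings satisfy $0<\theta_2-\theta_1<\pi$.
So $\nabla^\perp u\cdot\nabla v$, which at the pocket is a positive multiple of $\sin(\theta_2-\theta_1)$, has a value $m>0$ there.

The \emph{crossing time} $t$ of an orbit is the zero of the piecewise linear interpolation of $j\mapsto v(c_j)$ near the pocket.
It depends continuously on the orbit.
Loop number $\lfloor t\rfloor$ is the first in which the robot is kicked by the outgoing side.

\begin{lemma}\label{pocket}
An orbit that arrives with $u=\eta^2(1+O(\eta^3))$ and crossing time $t$ leaves with
\[
v=\eta^2\Big[1+(m\eta)^{5/2}\big(\Omega_\gamma(t)+o(1)\big)\Big]\qquad(\eta\to0).
\]
The number $\gamma$ depends on $\eta$ and the pocket but not on the orbit, and $o(1)$ is uniform over these orbits.
The orbit reaches $u=-\eta^2$ at time $t+\Theta'\eta^{-1}+O(1)$, where $\Theta'$ is a constant.
\end{lemma}

\begin{proof}
Put $U=u/\eta^2$, $V=v/\eta^2$, $h=m\eta$ and $h_j=\eta\,(\nabla^\perp u\cdot\nabla v)(c_j)$.
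While $U,V$ are bounded, $h_j=h+O(\eta^3)$ and $h_{j+1}-h_j=O(\eta^4)$.
Applying Lemma~\ref{side} to both kicks gives
\begin{equation}\label{euler}
V_{j+1}=V_j+h_j\,a(U_j)+O(\eta^4),\qquad U_{j+1}=U_j-h_j\,a(V_{j+1})+O(\eta^4).
\end{equation}
This is an Euler scheme for the $C^1$ field $F(U,V)=(-a(V),a(U))$.
The relevant solution lies on $A(U)+A(V)=\frac25$.
It enters along $U=1$, $V<0$ and, a finite time later, leaves along $V=1$, $U<0$.
By Gronwall's inequality the orbit stays within $O(h)$ of it from $V=-1$ until $U=-1$.
This takes $O(1/h)$ loops, and the last claim follows.

\emph{The jump.}
Write $a_j,a_j'$ for $a,a'$ at $U_j$, and $b_j,b_j'$ for $a,a'$ at $V_j$.
Let $\Delta$ denote the increment from $j$ to $j+1$.
By \eqref{euler} and the definition of $E$, up to errors $O(\eta^4)$,
\begin{align*}
\Delta A(V)&=\tfrac12h_ja_j(b_j+b_{j+1})-\tfrac1{12}h_j^2a_j^2\,\Delta b'+E(V_j,V_{j+1}),\\
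\Delta A(U)&=-\tfrac12h_jb_{j+1}(a_j+a_{j+1})-\tfrac1{12}h_j^2b_{j+1}^2\,\Delta a'+E(U_j,U_{j+1}).
\end{align*}
We use the modified energy of the symplectic Euler method \cite{HLW},
\[
H_j=A(U_j)+A(V_j)+\tfrac12h_ja_jb_j+\tfrac1{12}h_j^2\big(a_j^2b_j'+b_j^2a_j'\big).
\]
The two identities give
\[
\Delta H=E(V_j,V_{j+1})+E(U_j,U_{j+1})+\tfrac1{12}h_j^2\big[b'_{j+1}\Delta(a^2)+a_j'\Delta(b^2)\big]+O(\eta^4).
\]
Since $x_+^3$ is $C^2$,
\[
\Delta(a^2)=-2h_ja_ja_j'b_{j+1}+O(h^2),\qquad \Delta(b^2)=2h_jb_{j+1}b'_{j+1}a_j+O(h^2).
\]
So the bracket is $O(h^2)$.
Before the passage $H=A(U)$, and after it $H=A(V)$. Summing over the loops,
\begin{equation}\label{sum}
A(V_{\rm out})-A(U_{\rm in})=\sum_jE(V_j,V_{j+1})+\sum_jE(U_j,U_{j+1})+O(\eta^3).
\end{equation}

For bounded $j-t$ we have $V_j/h=j-t+o(1)$.
For all $j\ge t$ in the passage we have $V_j\ge h(j-t)/C$ and $|\Delta V|\le Ch$.
By \eqref{trap}, the terms with $j-t>J$ contribute $O(h^{5/2}J^{-3/2})$.
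By homogeneity the first sum is therefore $h^{5/2}(Z(t)+o(1))$.
Let $t'$ be the interpolated time at which $U$ vanishes.
Near it $U_j/h=t'-j+o(1)$, and the same argument with antisymmetry shows that the second sum is $-h^{5/2}(Z(-t')+o(1))$.
As $A'(1)=1$, equation \eqref{sum} becomes
\[
V_{\rm out}=1+h^{5/2}\big(Z(t)-Z(-t')+o(1)\big).
\]

\emph{The delay.}
It remains to show that $t'-t$ is the same, up to $o(1)$, for any two orbits $z_j=(U_j,V_j)$ and $\tilde z_j$ satisfying the hypothesis.
Shift their indices so that $t,\tilde t\in[0,1)$, and put
\[
r_j=\tilde z_j-z_j-(t-\tilde t\,)\,hF(z_j).
\]
Then $r_0=o(h)$, and $\tilde z_j-z_j=O(h)$ throughout.
Up to $O(h^3)$, both orbits follow the map \eqref{euler} with constant step $h$ and no error terms.
Since $a'$ is H\"older with exponent $\frac12$, the Jacobian of this map within $O(h)$ of $z_j$ is $\mathrm{Id}+hF'(z_j)+O(h^{3/2})$.
Also $F(z_{j+1})=(\mathrm{Id}+hF'(z_j))F(z_j)+O(h^{3/2})$. Hence
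\[
r_{j+1}=(\mathrm{Id}+hF'(z_j))\,r_j+O(h^{5/2}),
\]
and $r_j=o(h)$ throughout the passage.
Near $U=0$ we have $F=(-1,0)+o(1)$, so $\tilde t'=t'-(t-\tilde t\,)+o(1)$.
We may thus take $\gamma$ to be $t'-t$ for any one of the orbits.
\end{proof}

\subsection{Calculation of Travel Times}

Number the pockets in the order in which they are met, and let $P$ be their number per period.
Let $t_k$ be the crossing time at pocket $k$ and $m_k$ its constant.
Define the \emph{level} $\eta_k$ between pockets $k$ and $k+1$ by $\eta_k^2=u(c_{\lfloor t_{k+1}\rfloor})$, using the side that enters pocket $k+1$.

By Lemmas~\ref{side} and~\ref{joint}, $u=\eta_k^2(1+O(\eta_k^3))$ on every side between the two pocket passages.
Moreover $L-D(c_j)\asymp\eta_k^2$ for $t_k\le j\le t_{k+1}$.
In particular a fringe path passes every pocket in turn.
If $\eta_{k-1}=\eta(1+O(\eta^3))$, Lemma~\ref{pocket} gives
\begin{equation}\label{jump}
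\eta_k=\eta+\tfrac12m_k^{5/2}\eta^{7/2}\big(\Omega_\gamma(t_k)+o(1)\big),
\end{equation}
where $\gamma$ depends only on $\eta$ and $k$.

On a side at level $\eta$, each loop advances $s$ by $\eta^3u_w(1+O(\eta^3))$.
So the side takes $\eta^{-3}\int ds/u_w+O(1)$ loops, with the integral taken along $u=\eta^2$.
Its endpoints are the ends of the joint and pocket passages above.
Both the integrand and the endpoints are smooth in $\eta$.
Expanding, and adding the times spent at the joints and the pocket, we get
\begin{equation}\label{time}
t_{k+1}-t_k=\nu_k(\eta_k)+O(1).
\end{equation}
Here $\nu_k=\nu_{k+P}$ is a cubic polynomial in $1/\eta$ with positive leading coefficient.
Thus $\nu_k\asymp\eta^{-3}$ and $-\nu_k'\asymp\eta^{-4}$ for small $\eta$.

A jump of order $\eta^{7/2}$ therefore shifts the next crossing time by order $\eta^{-1/2}$ loops, which is large.
This is the source of the chaos, and it requires no small parameter in the wall or the robot.

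\section{Analytical Results}

We take the field of view in increasing order. Below $\pi/2$, a shallow wall produces no chaos.

\begin{theorem}\label{narrow}
Let $0<\Phi<\pi/2$. There is $\epsilon>0$ with the following property.
Suppose the wall is the graph of a $\lambda$-periodic function $g$ with $|g|\le\epsilon$ and Lipschitz constant at most $\epsilon$.
Then every path that stays below the wall for $t\ge0$ converges either to a circle or to one of two $\lambda$-periodic paths.
In particular the robot is not chaotic.
\end{theorem}

\begin{proof}
We find a Lyapunov function for the flat wall and use a compactness argument of the kind familiar for perturbed gradient systems \cite{CL}.

Let $\ell=-y$.
The largest vertical component of a unit vector in view is
\[
\chi(\theta)=\sin\min\big(\Phi+\arcsin(\sin\theta),\ \pi/2\big).
\]
For the flat wall the sensor value is $d_0(\ell,\theta)=\min(R,\ell_+/\chi)$ if $\chi>0$, and $R$ otherwise.

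\emph{Distant paths.}
The depth of the center is $b=\ell-\rho\cos\theta$.
Since $\dot c=(1-\rho f(d))e(\theta)$ and $\rho f(d)\le1$, we have $\dot b=-|\dot c|\sin\theta$.
The center moves only if $d<R$, which requires $b\le\psi(\theta)+\epsilon$, where $\psi=R\chi_+-\rho\cos\theta$.
For $\sin\theta\le0$ we have $\psi(\theta)\le\rho+R\sin\Phi=\psi(\pi)$.
Also $\psi'(\pi)=-R\cos\Phi\ne0$, so we can fix $b_1$ with $\psi(\pi)<b_1<\max\psi$.

For small $\epsilon$ it follows that $\dot b\le-|\dot c|/C$ whenever $b\ge b_1$.
So either $c$ converges, and the path tends to a circle, or eventually $b\le b_1$ forever.
We assume the latter.

\emph{An energy.}
Let $f_*=\max|f|$.
Since $\ell+\epsilon\ge0$ and $|\ddot\ell|\le f_*$, Taylor's formula gives $\dot\ell^{\,2}\le2f_*(\ell+\epsilon)$ for $t\ge1/f_*$.
So $(\ell,\theta)$ eventually stays in the compact set
\[
\mathcal Q_\epsilon=\{b\le b_1,\ \sin^2\theta\le2f_*(\ell+\epsilon)\}.
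\]
For small $\epsilon$ this set keeps a fixed distance from $\{\ell\le0,\ \chi\le0\}$, off which $d_0$ is locally Lipschitz.
On $\mathcal Q_\epsilon$ we have $d_0(\ell-\epsilon,\theta)\le d\le d_0(\ell+\epsilon,\theta)$, and so $d=d_0+O(\epsilon)$. Define
\[
\mathcal H=\int_0^\ell f(d_0(s,0))\,ds-\cos\theta .
\]
Because $d_0$ is nonincreasing in $\sin\theta$,
\begin{equation}\label{lyap}
\dot{\mathcal H}=\sin\theta\,\big[f(d_0(\ell,\theta))-f(d_0(\ell,0))\big]+O(\epsilon)\le C\epsilon .
\end{equation}

Consider a flat wall path in $\mathcal Q_0$ with $\mathcal H$ constant for $t\ge0$.
Whenever $\sin\theta\ne0$ we have $\ell>0$ and $\chi\ne\sin\Phi$, so \eqref{lyap} forces $d_0=R$ and $\dot\theta=1/\rho$.
By continuity the path then passes through each zero of $\sin\theta$ and keeps $d_0=R$ forever.
That is impossible, since $b\le b_1<\max\psi$.
Hence $\sin\theta\equiv0$, and the path sits at one of the equilibria $(r\sin\Phi,0)$ and $(r\sin\Phi,\pi)$.
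The second has the larger energy.

\emph{Trapping.}
Let $\mathcal U=\mathcal U_0\cup\mathcal U_\pi$ consist of small open balls about the two equilibria.
There are $S,\beta>0$ such that, for all small $\epsilon$, a path in $\mathcal Q_\epsilon$ that is outside $\mathcal U$ at time $t$ satisfies $\mathcal H(t+S)\le\mathcal H(t)-\beta$.
Otherwise take counterexamples with $S=j$, $\beta=1/j$ and $\epsilon\le j^{-2}$.
By \eqref{lyap} and the Arzel\`a--Ascoli theorem, a subsequence converges to a flat wall path in $\mathcal Q_0$ of constant energy that starts outside $\mathcal U$.
We have just excluded this.

Choose smaller balls $\mathcal U'_0,\mathcal U'_\pi$ such that $\mathcal H$ varies by less than $\beta/4$ on each and is larger on the second than on the first.
Apply the last paragraph to their union $\mathcal U'$.
As $\mathcal H$ is bounded, no path avoids $\mathcal U'$ for longer than some time $S'$ independent of $\epsilon$.
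Take $\epsilon$ with $2CS'\epsilon<\beta/2$.

Suppose that a path has visited $\mathcal U'$ and is outside $\mathcal U$ at a later time $t$.
From its last visit before $t$ to its first visit after $t+S$, its energy falls by more than $\beta/2$.
So the earlier visit was to $\mathcal U'_\pi$ and the later one is to $\mathcal U'_0$.
It follows that a path never leaves $\mathcal U_0$ after visiting $\mathcal U_0'$, and that every path eventually stays in $\mathcal U_0$ or in $\mathcal U_\pi$.

\emph{Convergence.}
In these balls the upper edge of the field of view has an elevation $\phi=\Phi+\arcsin(\sin\theta)$ close to $\Phi$.
For small $\epsilon$ this edge meets the wall once, and distance increases along the visible wall beyond that point. So $d$ solves
\[
d\sin\phi=\ell+g(x\pm d\cos\phi).
\]
Thus $d-d_0$ and its Lipschitz constant are both $O(\epsilon)$.
The flat wall linearizations at the two equilibria are
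\[
\begin{pmatrix}0&\mp1\\ f'(r)/\sin\Phi&\mp rf'(r)\cot\Phi\end{pmatrix},
\]
a sink and a saddle.

With $x$ as the time variable, the deviation $z$ from either equilibrium satisfies $z'=\mathcal Az+\mathcal N(x,z)$.
Here $\mathcal A$ has no imaginary eigenvalue, $\mathcal N$ is $\lambda$-periodic in $x$, and $\mathcal N(x,0)=O(\epsilon)$.
The Lipschitz constant of $\mathcal N$ in $z$ is as small as we wish if we choose first $\mathcal U$ and then $\epsilon$ small.
By the contraction argument for exponential dichotomies \cite{Cop}, such an equation has exactly one solution that stays in the ball for all $x$.
That solution is periodic, and any solution that stays in the ball on a half line is asymptotic to it.

All recurrent paths are therefore periodic modulo $\lambda$.
Poincar\'e recurrence and the variational principle give zero entropy.
\end{proof}

Above $\pi/2$ the behavior is different, however shallow the polygon.
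Mark one pocket in each period, and define the \emph{loop counts} of a fringe path by
\[
N_i=\lfloor t_{(i+1)P}\rfloor-\lfloor t_{iP}\rfloor .
\]
So $N_i$ is the number of full turns the robot makes while passing the $i$th period of the wall.

\begin{theorem}\label{wide}
Let $\pi/2<\Phi\le\pi$, let the wall be admissible, and let $\delta_0$ be sufficiently small.
There are $C_1,C_2,N_*>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Every sequence of integers $(N_i)_{i\in\mathbb Z}$ with $N_i\ge N_*$ and $|N_{i+1}-N_i|\le C_1N_i^{1/6}$ is the sequence of loop counts of a fringe path.
\item[(b)] Every fringe path satisfies $|N_{i+1}-N_i|\le C_2N_i^{1/6}$.
\item[(c)] The robot is chaotic. For each $M\ge2$, the map that advances the robot by one period of the wall has a compact invariant set that factors continuously onto the full shift on $M$ symbols.
\end{enumerate}
\end{theorem}

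\begin{proof}
We first prescribe the crossing times, using the path stretching argument from the theory of topological horseshoes \cite{KY,PZ}.
Let $\varepsilon_0=\frac15\omega_0\min_km_k^{5/2}$.
Suppose that sufficiently small positive numbers $\bar\eta_k$ and integers $J_k$ satisfy, for all $k\in\mathbb Z$,
\begin{equation}\label{target}
|\bar\eta_k-\bar\eta_{k-1}|\le\varepsilon_0\bar\eta_{k-1}^{7/2},\qquad |J_{k+1}-J_k-\nu_k(\bar\eta_k)|\le1 .
\end{equation}
We claim that some fringe path has $t_k\in\mathcal J_k:=[J_k+\sigma,J_k+1-\sigma]$ for every $k$.

Call a continuous arc of orbits \emph{ready at $k$} if $t_k$ maps it onto $\mathcal J_k$ and all its orbits satisfy $|\eta_{k-1}-\bar\eta_{k-1}|\le C_3\bar\eta_{k-1}^4$.
The constant $C_3$ is fixed below.
Ready arcs exist: let $c_{J_k}$ run along a short piece of the curve $u=\bar\eta_{k-1}^2$ just before $v=0$.

Take an arc that is ready at $k$.
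Formula \eqref{jump} holds on the whole arc with $\eta=\bar\eta_{k-1}$ and a single $\gamma$.
By Lemma~\ref{signs}, $\eta_k-\eta$ takes values above $2\varepsilon_0\eta^{7/2}$ and below $-2\varepsilon_0\eta^{7/2}$.
By \eqref{target}, $\eta_k-\bar\eta_k$ takes values above $\varepsilon_0\eta^{7/2}$ and below $-\varepsilon_0\eta^{7/2}$.
By \eqref{time}, $t_{k+1}-J_{k+1}$ then takes values of both signs and of size $\asymp\eta^{-1/2}$.
Since $t_{k+1}$ is continuous, it maps some subarc onto $\mathcal J_{k+1}$.

On that subarc \eqref{time} and \eqref{target} give $\nu_k(\eta_k)-\nu_k(\bar\eta_k)=O(1)$.
Hence $|\eta_k-\bar\eta_k|\le C_3\bar\eta_k^4$ for a constant $C_3$ determined by \eqref{time} alone.
So errors do not accumulate, and the subarc is ready at $k+1$.

By induction any finite set of the conditions $t_k\in\mathcal J_k$ can be met.
For the resulting orbits, each fixed iterate $c_j$ lies in a compact subset of the fringe.
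A convergent subsequence proves the claim.

(a) Let $\nu=\nu_0+\dots+\nu_{P-1}$.
For $iP\le k<(i+1)P$ define $\bar\eta_k$ as the small solution of $\nu(\bar\eta_k)=N_i$.
Then $N_i^{1/6}\asymp\bar\eta_k^{-1/2}$ and $-\nu'\asymp\eta^{-4}$.
So the first condition in \eqref{target} holds if $C_1$ is small and $N_*$ is large.
Define $S_0=0$, $S_{k+1}-S_k=\nu_k(\bar\eta_k)$ and $J_k=\lfloor S_k\rfloor$.
Then the second condition holds, and $J_{(i+1)P}-J_{iP}=N_i$. The claim gives the path.

(b) By \eqref{jump}, the levels in two consecutive periods are all $\eta+O(\eta^{7/2})$ for one $\eta$.
By \eqref{time}, both counts equal $\nu(\eta)+O(\eta^{-1/2})$, and $\nu(\eta)\asymp\eta^{-3}$.

(c) Take $N\ge N_*$ large, with $C_1N^{1/6}\ge M$.
Let $\Lambda$ be the set of centers $c_0$ of fringe paths such that $\lfloor t_0\rfloor=0$, every $t_{iP}$ has fractional part in $[\sigma,1-\sigma]$, and every $N_i$ lies in $\{N,\dots,N+M-1\}$.
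Their levels are $\asymp N^{-1/3}$, so they stay away from both edges of the fringe, and $\Lambda$ is compact.
The map $c_0\mapsto T^{N_0}c_0+(\lambda,0)$ is a homeomorphism of $\Lambda$.
The counts are continuous on $\Lambda$ and are shifted by this map.
By the construction in (a), every sequence occurs.
So the map has entropy at least $\log M$.
The flow through $\Lambda$ is its suspension with bounded return time, and hence has positive entropy.
\end{proof}

The exponent $1/6$ determines how slowly a fringe path can advance.

\begin{corollary}
In the setting of Theorem~\ref{wide}, for each $\beta\in[5/11,1]$ some fringe path has $|x(t)|\asymp t^\beta$ as the time $t$ tends to infinity.
Every fringe path has $\liminf_{t\to\infty} t^{-5/11}|x(t)|>0$.
\end{corollary}

\begin{proof}
Passing $i$ periods takes time $\asymp N_0+\dots+N_{i-1}$.
By (b), $N_i^{5/6}$ has bounded increments, so this time is $O(i^{11/5})$.
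For $0<q\le6/5$, part (a) applies to $N_i=\lfloor(N+\varepsilon|i|)^q\rfloor$ with $\varepsilon$ small and $N$ large.
This gives $\beta=1/(1+q)$. Constant counts give $\beta=1$.
\end{proof}

It remains to check particular walls.

\begin{corollary}\label{walls}
\leavevmode
\begin{enumerate}
\item[(a)] For a polygon that is not flat, and for $L$ outside a finite set depending only on the polygon, the robot is chaotic for every $\Phi>\pi/2$.
\item[(b)] For $L=5$, in particular for $f(d)=d-3$ and $R=4$, the robot is chaotic for every $\Phi>\pi/2$ along the sawtooth, triangle, square and sine waves of wavelength $10$ that range from $-1$ to $1$.
\item[(c)] Fix $f$ and $\Phi_0<\pi/2$. Along every sufficiently shallow triangle wave of wavelength $\lambda$, the robot is chaotic for every $\Phi>\pi/2$ and is not chaotic for $\Phi=\Phi_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma~\ref{generic} with Theorem~\ref{wide}.

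For (b), the track of each polygon consists of segments and of arcs about the lowest vertices.
It has one pocket per period, which we now locate.

The sawtooth has a ramp from $(0,-1)$ to $(10,1)$ and then drops to the vertex $(10,-1)$.
That vertex is at distance $b=10/\sqrt{26}$ from the ramp.
The pocket disc passes through it and touches the ramp at distance $50/\sqrt{26}-\sqrt{10b-b^2}\approx5.8$ from its foot, which is an interior point.
The radius to the vertex is approximately $(3.3,3.8)$.
It makes an acute angle with both edges there, so neither is tangent.

The triangle wave has edges of slope $\pm2/5$ and length $\sqrt{29}$.
The pocket disc touches two edges at distance $2$ from their common crest, so both contacts are interior.

The square wave has notches of width $5$ and height $2$.
The pocket disc touches the two lower vertices of a notch, along radii at $30^\circ$ from the vertical.
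It enters the notch by $5-\frac52\sqrt3<2$, so there is no third contact.
In none of these three cases are the contacts antipodal.

For $y=\cos(\pi x/5)$, let $X(x)$ be the abscissa of the center of the disc tangent from below at $x$.
Then $X(0)=0$, $X(5)=5$ and $X'=1-5\kappa$.
The curvature decreases on $[0,\frac52]$ and is negative on $(\frac52,5]$, and $5\kappa(0)=\pi^2/5>1$.
So $X$ first decreases and then increases.
It has one zero $x_*$ in $(0,5)$, and $X'>0$ on $[x_*,5]$.
By reflection symmetry, a center with abscissa in $(0,5]$ has exactly one contact, which lies in $(x_*,5]$.
The center with abscissa $0$ has the two contacts $\pm x_*$, since the crest is too curved to be touched.
All four walls are thus admissible.

For (c), take a triangle wave of small slope $\pm\epsilon$.
Its pocket disc touches two edges at distance $\epsilon L$ from the crest, so the wall is admissible.
Theorems~\ref{narrow} and~\ref{wide} both apply.
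\end{proof}

\section{Conclusion}

This work proves that the wall following robot is chaotic along every admissible wall for every $\Phi>\pi/2$, and that the statement fails for any smaller threshold.
The geometric feature responsible is a pocket, which a smooth wall can have as well as a polygon.
The timing of the robot's arrival in a pocket, within a single loop, changes its next loop count by as much as order $N^{1/6}$.

The chaotic sets lie in a region where the loop map preserves area.
We do not claim that they attract or have positive measure, and we have not proved the period doubling seen in simulations.
Theorem~\ref{narrow} concerns shallow walls, so it neither confirms nor contradicts the irregular motion reported in \cite{BR} at small $\Phi$.

\section{Future Work}

Several questions are left open by these arguments.

\begin{itemize}
\item Decide what happens at $\Phi=\pi/2$ exactly
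\item Remove the finitely many exceptional values of $L$
\item Treat smooth walls that are too gently curved to have a pocket
\item Prove that the attractors seen in the simulations are chaotic
\end{itemize}

\begin{thebibliography}{99}
\bibitem{MH} S. Mesburger and A. Hubler, Chaos in wall following robots, as cited and described in \cite{BR}.
\bibitem{BR} H. W. Bullen IV and P. Ranjan, Chaotic transitions in wall following robots, arXiv:0908.3653 (2009).
\bibitem{NW} U. Nehmzow and K. Walker, Quantitative description of robot--environment interaction using chaos theory, \emph{Robotics and Autonomous Systems} 53 (2005).
\bibitem{Rano} I. Ra\~n\'o, A model and formal analysis of Braitenberg vehicles 2 and 3, \emph{IEEE International Conference on Robotics and Automation} (2012), 910--915.
\bibitem{Hub} A. Hubacher, Instability of the boundary in the billiard ball problem, \emph{Comm. Math. Phys.} 108 (1987), 483--488.
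\bibitem{DD} J. De Simoi and D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, \emph{Chaos} 22 (2012), arXiv:1112.2400.
\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{BBC} M. di Bernardo, C. J. Budd and A. R. Champneys, Normal form maps for grazing bifurcations in $n$-dimensional piecewise-smooth dynamical systems, \emph{Physica D} 160 (2001).
\bibitem{CL} A. N. Carvalho and J. A. Langa, An extension of the concept of gradient semigroups which is stable under perturbation, \emph{J. Differential Equations} 246 (2009).
\bibitem{Cop} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Mathematics 629, Springer, 1978.
\bibitem{KY} J. Kennedy and J. A. Yorke, Topological horseshoes, \emph{Trans. Amer. Math. Soc.} 353 (2001).
\bibitem{PZ} D. Papini and F. Zanolin, On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations, \emph{Adv. Nonlinear Stud.} 4 (2004).
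\end{thebibliography}

\end{document}
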